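\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\ord}{\operatorname{ord}}
\def\RR{{\mathbb R}}
\def\ZZ{{\mathbb Z}}
\def\QQ{{\mathbb Q}}
\def\FF{{\mathbb F}}
\def\PP{{\mathbb P}}
\def\cB{{\mathcal B}}
\def\cL{{\mathcal L}}
\def\cN{{\mathcal N}}
\def\cO{{\mathcal O}}
\def\hB{{\widehat{\mathcal B}}}

\begin{document}
\title{Minimal Models without Spherical Completeness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a split reductive group over a complete nonarchimedean field $K$.
We ask when a Kempf--Ness function attains its minimum on the Bruhat--Tits building of $G$,
which need not be a complete metric space. If $K$ is tame, or if its residue characteristic
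is large in terms of the representations involved, we show that every piecewise affine
Kempf--Ness function which is bounded below has a minimum. Moreover, any point of the completed
building can be replaced by a point of the building which gives the same norms to finitely many
prescribed vectors. If $K$ has a finite extension with defect, both statements fail.
In particular, for perfectoid fields they hold exactly when $K$ is tame.
This removes the completeness hypothesis from a theorem of Gotou and Okuyama, and shows
how far Ben-Bassat's theorem on quivers extends to other representations.
\end{abstract}

\maketitle

Let $K$ be a field which is complete for a nontrivial nonarchimedean absolute value $|\cdot|$.
Let $\cO$ be its valuation ring and $p \ge 0$ its residue characteristic.
A finite extension $L/K$ with ramification index $e$ and residue degree $f$ has {\em defect}
if $[L:K] > ef$, and $K$ is {\em defectless} if it has no such extension.
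A Henselian field is {\em tame} if $p = 0$, or if $p > 0$ and it is defectless,
with $p$-divisible value group and perfect residue field.
Algebraically closed fields are tame, as are the Novikov fields of symplectic geometry.
A tame field need not be spherically complete.

Let $G$ be a split connected reductive group scheme over $\ZZ$, with split maximal torus $T$
and character lattice $M$. Put $A = \Hom(M,\RR)$, and give $A$ a Euclidean structure invariant
under the Weyl group. Write $\cB(K)$ for the extended Bruhat--Tits building of $G$ over $K$,
and $\hB(K)$ for its metric completion. Each point of $\cB(K)$ can be written as $g \cdot a$
with $g \in G(K)$ and $a \in A$.

Suppose $G$ acts on a finite free $\cO$-module $V$. Let $\|\cdot\|$ be the norm on
$V_K = V \otimes K$ whose unit ball is $V$, and let $v = \sum_\chi v_\chi$ be the weight
decomposition of $v \in V_K$. The point $x = g \cdot a$ determines a norm
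\begin{equation} \label{NormDef}
\|v\|_x \ = \ \max_{\chi} \ e^{-\langle \chi, a\rangle} \, \|(g^{-1}v)_\chi\| \ .
\end{equation}
Given such representations $V_1, \ldots, V_m$ and nonzero vectors $v_i \in (V_i)_K$, we call
\begin{equation*}
\ell(x) \ = \ \big(\log \|v_1\|_x, \ldots, \log\|v_m\|_x\big) \ \in \ \RR^m
\end{equation*}
the {\em profile} of $x$. The map $\ell$ is Lipschitz, so it extends to $\hB(K)$.
A {\em piecewise affine Kempf--Ness function} is one of the form
\begin{equation} \label{PhiDef}
\Phi(x) \ = \ \max_{1 \le j \le s} \big( c_j \cdot \ell(x) + b_j \big) \ ,
\qquad c_j \in \RR_{\ge 0}^m, \quad b_j \in \RR \ .
\end{equation}
The basic case is $\Phi(x) = \log\|v\|_x$, whose minimizers are the minimal models of $v$.
One-dimensional representations let us add any real combination of characters of $G$.

\smallskip
These functions are the nonarchimedean counterparts of those of Kempf and Ness (\cite{KN}).
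Their relation to semistable reduction goes back to Burnol (\cite{Bur}), and was developed by
Zhang (\cite{Zh}) and Maculan (\cite{Mac}). For rational functions on $\PP^1$ over an algebraically
closed field, Rumely (\cite{Rum}) showed that the valuation of the resultant is convex and piecewise
affine on the Berkovich line, obeys a principle of steepest descent, and has a minimum.
Stern and Wewers (\cite{SW}) treat hypersurfaces over discretely valued fields.

When the value group is dense, the building may be incomplete, and it is not clear that a
minimum exists. Gotou and Okuyama (\cite{GO}, Theorem 2) prove that it does for stable points
over an algebraically closed field, assuming the building is complete.
They note that Rumely's theorem needs no such assumption, and defer further study of it.
Haiden, Katzarkov, Kontsevich and Pandit (\cite{HKKP}, Theorem 6.23) construct harmonic norms
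on quiver representations over spherically complete fields, and ask
(\cite{HKKP}, Question 6.24) whether spherical completeness can be dropped.
Ben-Bassat (\cite{BB}) has shown that for quivers it can, over every complete field: each minimizer
in the completed building can be replaced by one in the building with the same singular values.

In this paper we consider the same question for arbitrary $G$ and arbitrary representations.
The answer turns out to depend on the field. Our main result is

\begin{theorem}[Main Theorem] \label{MainThm}
Suppose that one of the following holds:

$(i)$ $K$ is tame or spherically complete;

$(ii)$ $V_1, \ldots, V_m$ are defined over $\ZZ$ and $p > p_0$, where $p_0$ is a constant
depending only on $G$ and $V_1, \ldots, V_m$.

\noindent Then for all nonzero vectors $v_1, \ldots, v_m$:

$(A)$ Every point of $\hB(K)$ has the same profile as some point of $\cB(K)$.

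$(B)$ Every function $(\ref{PhiDef})$ which is bounded below on $\cB(K)$ attains its minimum
on $\cB(K)$.

$(C)$ The set $P = \ell(\cB(K)) + \RR^m_{\ge 0}$ is closed and convex.
\end{theorem}

The Theorem has the following consequences:

\smallskip
(1) Over an algebraically closed field, the minimal invariant locus of Gotou and Okuyama is nonempty
for every semistable point, with no hypothesis on the building (Corollary \ref{GOCor}).

\smallskip
(2) For any function $f$ on $\RR^m$, if $f \circ \ell$ has a minimum on $\hB(K)$,
then it has the same minimum on $\cB(K)$. This covers the strictly convex potentials of \cite{HKKP}
and their analogues for other groups.

\smallskip
(3) If $f$ is nondecreasing in each variable, then $f \circ \ell$ has a minimum on $\cB(K)$
exactly when $f$ has one on the closed convex set $P \subset \RR^m$.

\medskip
Our second result shows that some condition on $K$ is needed as soon as one passes from
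linear maps to bilinear ones.

\begin{theorem} \label{DefectThm}
Let $L/K$ be an extension of degree $n$ with defect. Regard $L$ as the standard representation
of $G = \GL_n$, let $\mu \in L^* \otimes L^* \otimes L$ be its multiplication,
and fix $0 \ne \omega \in \bigwedge^n L$. Then
\begin{equation*}
\Phi(x) \ = \ n \log \|\mu\|_x + \log \|\omega\|_x
\end{equation*}
attains its infimum on $\hB(K)$, but not on $\cB(K)$.
\end{theorem}

\begin{corollary} \label{IffCor}
Suppose $p > 0$, and that $K$ has $p$-divisible value group and perfect residue field;
for instance, $K$ could be perfectoid. Then the following are equivalent:
$K$ is tame; assertion $(A)$ holds for all groups, representations and vectors;
assertion $(B)$ holds for all groups, representations and vectors.
\end{corollary}

These results fall short of a classification of all complete fields.
In small residue characteristic, we do not decide the case of defectless fields which are
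neither tame nor spherically complete. Also, our proof gives no value for $p_0$.
The proofs are short because they rest on two substantial known results:
the completeness of the building over a spherically complete field,
and Kuhlmann's Ax--Kochen--Ershov principle for tame fields.

\medskip
The paper is organized as follows. Section \ref{ProofSection} contains the proofs of the results above.
Section \ref{ExamplesSection} gives examples over a perfectoid field.
Section \ref{DiscSection} gives applications and lists the questions that remain.

\section{Proof of the Main Theorems} \label{ProofSection}

We begin by fixing conventions for the building (\cite{BT}, \S7.4). Let $N$ be the normalizer of $T$.
The group $N(K) = T(K) N(\ZZ)$ acts on $A$. Here $N(\ZZ)$ acts through the Weyl group,
and $t \in T(K)$ acts as translation by the vector $\nu(t)$ with
$\langle \chi, \nu(t) \rangle = \log |\chi(t)|$.
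For $a \in A$, let $P_a \subset G(K)$ be the group generated by the stabilizer of $a$ in $N(K)$
and by the root elements $x_\alpha(c)$ with $\log|c| \le \langle \alpha, a \rangle$.
Then $\cB(K)$ is the quotient of $G(K) \times A$ by the relation which identifies $(g,a)$ with $(h,b)$
when $b = n(a)$ and $g^{-1}hn \in P_a$ for some $n \in N(K)$.

We will use the following facts.

\smallskip
\noindent (F1) Any two points of $\cB(K)$ lie in a common apartment $g \cdot A$, and there is a metric $d$
on $\cB(K)$ which restricts to the Euclidean metric on each apartment (\cite{BT}, \S7.4).
Hence for a valued extension $K'/K$, the natural map $\cB(K) \rightarrow \cB(K')$ is an isometric embedding.

\smallskip
\noindent (F2) If $K$ is spherically complete, then $\cB(K)$ is complete
(\cite{BT}, \S7.5; see also \cite{MSSS}).

\smallskip
\noindent (F3) $K$ has a spherically complete extension $K'$ with the same value group and residue field
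(see \cite{Kap}). We fix one, taking $K' = K$ if $K$ is spherically complete.

\smallskip
\noindent (F4) Let $F \subset F'$ be nontrivially valued fields, of any rank, with the same value group
and residue field. If $F$ is tame, then every existential sentence in the language of valued fields,
with parameters in $F$, which holds in $F'$ also holds in $F$ (\cite{Kuh}).
For residue characteristic $0$ this is the theorem of Ax--Kochen and Ershov.

\begin{lemma} \label{NormLemma}
The norm $(\ref{NormDef})$ depends only on the point $x$, and is unchanged under extension of $K$.
The function $x \mapsto \log\|v\|_x$ is convex on each apartment and Lipschitz on $\cB(K)$.
\end{lemma}

\begin{proof}
First take $g = 1$. Directly from the definition, $\|nv\|_{n(a)} = \|v\|_a$ for $n \in T(K)$
and for $n \in N(\ZZ)$, hence for all $n \in N(K)$. A root element acts as
$x_\alpha(c) = \sum_{k \ge 0} c^k E_k$, where $E_k$ is an $\cO$-linear endomorphism of $V$
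which takes $V_\chi$ into $V_{\chi + k\alpha}$. If $\log|c| \le \langle \alpha, a\rangle$, then
\begin{equation*}
\|c^k E_k v_\chi\|_a \ \le \ |c|^k e^{-k\langle \alpha, a \rangle} \|v_\chi\|_a \ \le \ \|v_\chi\|_a \ .
\end{equation*}
The same is true for $x_\alpha(-c)$, so $x_\alpha(c)$ preserves $\|\cdot\|_a$.
Thus $P_a$ preserves $\|\cdot\|_a$. If $b = n(a)$ and $g^{-1}hn \in P_a$, it follows that
\begin{equation*}
\|h^{-1}v\|_b \ = \ \|n^{-1}h^{-1}v\|_a \ = \ \|(g^{-1}hn)^{-1} g^{-1}v\|_a \ = \ \|g^{-1}v\|_a \ .
\end{equation*}
This proves the first assertion, and compatibility with field extensions is clear.

On the apartment $g \cdot A$ we have
\begin{equation} \label{ApartmentFormula}
\log \|v\|_{g \cdot a} \ = \ \max_\chi \big( \log\|(g^{-1}v)_\chi\| - \langle \chi, a \rangle \big) \ ,
\end{equation}
where zero components are omitted. This is convex in $a$, and its Lipschitz constant is at most the
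greatest length of a weight of $V$. By (F1), the same constant works on $\cB(K)$.
\end{proof}

\begin{lemma} \label{TransferLemma}
Under either hypothesis of Theorem \ref{MainThm}, $\ell(\cB(K')) = \ell(\cB(K))$.
\end{lemma}

\begin{proof}
If $K$ is spherically complete there is nothing to prove.
Choose a basis of weight vectors in each $V_i$, and let $h_{ij}(g)$ be the coordinates of $g^{-1}v_i$.
These are regular functions on the affine variety $G_K$.
Take a point $x' = g' \cdot a$ of $\cB(K')$. Since $K'$ and $K$ have the same value group,
there are $c_{ij} \in K$, possibly zero, with $|h_{ij}(g')| = |c_{ij}|$. The sentence
\begin{equation} \label{Sentence}
\text{there is a $g \in G$ such that $|h_{ij}(g)| = |c_{ij}|$ for all $i,j$}
\end{equation}
is existential, has parameters in $K$, and holds in $K'$.
If it holds in $K$, with witness $g$, then (\ref{ApartmentFormula}) shows that
$g \cdot a \in \cB(K)$ has the same profile as $x'$.

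When $K$ is tame, (\ref{Sentence}) holds in $K$ by (F4).

Now suppose the $V_i$ are defined over $\ZZ$, and choose the bases over $\ZZ$.
Then (\ref{Sentence}) is a single existential formula $\theta(v,c)$,
depending only on $G$ and the $V_i$, evaluated at the coordinates $v$ of the $v_i$ and at $c = (c_{ij})$.
If no constant $p_0$ worked, there would be fields $K_p \subset K'_p$ as in (F3),
for infinitely many residue characteristics $p$, and tuples $(v_p,c_p)$ from $K_p$,
such that $\theta(v_p,c_p)$ holds in $K_p'$ and fails in $K_p$.
Take ultraproducts $F \subset F'$ along a nonprincipal ultrafilter on these primes.
By \L o\'s's theorem, $F$ is Henselian and nontrivially valued, with residue characteristic $0$;
the fields $F$ and $F'$ have the same value group and residue field;
and $\theta$, evaluated at the class of $(v_p,c_p)$, holds in $F'$ and fails in $F$.
This contradicts (F4).
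\end{proof}

Since we make no stability assumption, the sublevel sets of $\Phi$ may be unbounded.
The next lemma takes the place of coercivity. Its proof uses Kempf's description of the direction of
steepest descent (\cite{Kem}); for the tree, compare the finite list of slopes in \cite{Rum}.

\begin{lemma} \label{DescentLemma}
For each function $\Phi$ as in $(\ref{PhiDef})$ there is a $\kappa > 0$ with the following property.
If $x \in \cB(K')$ does not minimize $\Phi$ on $\cB(K')$, then there is a point $z \ne x$ with
$\Phi(z) \le \Phi(x) - \kappa \, d(x,z)$.
\end{lemma}

\begin{proof}
Write $c_j = (c_{j1}, \ldots, c_{jm})$, and identify $M \otimes \RR$ with $A$ by the Euclidean structure.
Let $U$ be the finite set of vectors $\sum_i c_{ji}\chi_i$, where $1 \le j \le s$ and each $\chi_i$
is a weight of $V_i$. Since all $c_{ji} \ge 0$, formula (\ref{ApartmentFormula}) gives
\begin{equation*}
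\Phi(g \cdot a) \ = \ \max_{u \in U} \big( \beta_u(g) - \langle u, a \rangle \big)
\end{equation*}
for certain $\beta_u(g) \in \RR \cup \{-\infty\}$. The set $U$ does not depend on $g$.
Choose $\kappa > 0$ so that whenever the convex hull of a nonempty subset of $U$ misses the origin,
it is at distance at least $\kappa$ from the origin.

Suppose $\Phi(y) < \Phi(x)$. By (F1) we can write $x = g \cdot a$ and $y = g \cdot b$.
Let $U_x$ be the set of $u \in U$ at which the maximum defining $\Phi(x)$ is attained.
For each $u \in U_x$ we have $\Phi(y) \ge \Phi(x) - \langle u, b-a\rangle$,
so $\langle u, b - a\rangle > 0$. Hence the convex hull of $U_x$ misses the origin.
Let $w$ be its point nearest the origin. Then $\langle u, w \rangle \ge |w|^2 \ge \kappa |w|$
for all $u \in U_x$. For small $\tau > 0$, only the terms with $u \in U_x$ contribute to $\Phi$ at
$z = g \cdot (a + \tau w/|w|)$. Thus $\Phi(z) \le \Phi(x) - \kappa\tau$, while $d(x,z) = \tau$.
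\end{proof}

\begin{proof}[Proof of Theorem \ref{MainThm}]
By (F1) and (F2), $\hB(K)$ is isometric to the closure of $\cB(K)$ in $\cB(K')$.
By continuity, the two definitions of $\ell$ on this closure agree.
Part (A) therefore follows from Lemma \ref{TransferLemma}.

For (B), Lemma \ref{TransferLemma} shows that $\Phi$ takes the same set of values on $\cB(K')$
as on $\cB(K)$. In particular it is bounded below on the complete metric space $\cB(K')$,
where it is continuous. By Ekeland's variational principle (\cite{Eke}),
there is an $x \in \cB(K')$ such that
\begin{equation*}
\Phi(z) \ \ge \ \Phi(x) - \tfrac{\kappa}{2}\, d(x,z) \qquad \text{for all $z \in \cB(K')$} \ .
\end{equation*}
By Lemma \ref{DescentLemma}, $x$ minimizes $\Phi$ on $\cB(K')$.
A point of $\cB(K)$ with the same profile is then a minimizer on $\cB(K)$.

For (C), any two points of $\cB(K)$ are joined by a segment in an apartment, along which each
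coordinate of $\ell$ is convex. Hence $P$ is convex. Let $y$ belong to the closure of $P$,
and put $\Phi(x) = \max_i (\ell_i(x) - y_i)$. Then $\inf \Phi \le 0$.
If the infimum is negative, there is an $x$ with $\Phi(x) \le 0$; if it is zero, there is one by (B).
In either case $y \in P$.
\end{proof}

We now turn to Theorem \ref{DefectThm}. A norm on an $n$-dimensional space $E$ over $K$ is {\em split}
if it has an orthogonal basis, that is, a basis $(e_i)$ with
$\|\sum \lambda_i e_i\| = \max |\lambda_i| \|e_i\|$.
The points of the building of $\GL(E)$ correspond, through (\ref{NormDef}), to the split norms on $E$.
All norms on $E$ are equivalent, and each is a uniform limit of split norms
(\cite{BE}, Proposition 1.6 and Theorem 1.19). We also need three elementary remarks about a split norm $N$.

First, each nonzero vector $y$ belongs to an orthogonal basis: one can exchange $y$ for a basis vector
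at which the maximum defining $N(y)$ is attained.

Second, the induced norm on $\bigwedge^n E$ satisfies
$N(y_1 \wedge \cdots \wedge y_n) \le \prod N(y_i)$, with equality for an orthogonal basis.
Hence if $N \le N'$ are split norms, then $N(\omega) \le N'(\omega)$.

Third, for a bilinear map $\mu : E \times E \rightarrow E$, the induced norm $N(\mu)$ is the least $C$
such that $N(\mu(y,z)) \le C \, N(y) N(z)$ for all $y$ and $z$.

\begin{proof}[Proof of Theorem \ref{DefectThm}]
Write $|\cdot|$ for the absolute value of $L$. It is a norm on $L$, and we claim it is not split.
Given an orthogonal basis, group its elements according to the classes of their absolute values
in $|L^\times|/|K^\times|$. There are at most $e$ groups. After scaling by elements of $K$,
the members of a group have the same absolute value, and their quotients by one member have
linearly independent residues. Thus each group has at most $f$ members, and $n \le ef$,
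contrary to hypothesis.

Let $\cN$ be the set of split norms $N \ge |\cdot|$, and put $m_0 = \inf_{N \in \cN} \log N(\omega)$.
For each $\varepsilon > 0$, choose $N_\varepsilon \in \cN$ with $N_\varepsilon \le e^\varepsilon |\cdot|$.
Then $N_\varepsilon \le e^\varepsilon N$ for every $N \in \cN$. It follows that $m_0$ is finite and
$\log N_\varepsilon(\omega) \le m_0 + n\varepsilon$. Furthermore
\begin{equation*}
N_\varepsilon(yz) \ \le \ e^\varepsilon |y||z| \ \le \ e^\varepsilon N_\varepsilon(y) N_\varepsilon(z) \ ,
\end{equation*}
so $\Phi(N_\varepsilon) \le m_0 + 2n\varepsilon$.

Next let $N$ be any split norm. Multiplying $N$ by a constant does not change $\Phi(N)$,
so we may assume $N(\mu) = 1$. If $C$ is such that $|\cdot| \le CN$,
then $|y|^k \le C N(y^k) \le C N(y)^k$ for all $k \ge 1$. Hence $N \in \cN$.
Since $|\cdot|$ is not split, there is a $y$ with $N(y) > |y|$.
Extend $y$ to an orthogonal basis $y, e_2, \ldots, e_n$ for $N$.
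Let $N'$ be the norm with the same orthogonal basis, for which $N'(y) = |y|$ and $N'(e_i) = N(e_i)$.
The ultrametric inequality gives $N' \in \cN$, so
\begin{equation*}
\Phi(N) \ = \ \log N(\omega) \ > \ \log N'(\omega) \ \ge \ m_0 \ .
\end{equation*}
Thus $\Phi$ has infimum $m_0$ on $\cB(K)$, and does not attain it.

Finally, in an apartment containing $N_\varepsilon$ and $N_\delta$, their coordinates differ by at most
$\max(\varepsilon,\delta)$. Hence the $N_\varepsilon$ converge in $\hB(K)$ as $\varepsilon \rightarrow 0$,
and $\Phi = m_0$ at the limit.
\end{proof}

\begin{proof}[Proof of Corollary \ref{IffCor}]
If $K$ is tame, (A) and (B) hold by Theorem \ref{MainThm}. If $K$ is not tame, the hypotheses
force it to have an extension with defect. The function in Theorem \ref{DefectThm} has the form
(\ref{PhiDef}), and it violates both (A) and (B).
\end{proof}

\section{Examples} \label{ExamplesSection}

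In this section $K$ is the completion of $\bigcup_k \FF_p(\!(t^{1/p^k})\!)$, a perfectoid field.
Its elements are the series $\sum c_s t^s$, with $c_s \in \FF_p$ and $s \in \ZZ[1/p]$,
which have only finitely many terms with $s$ below any given bound.
We use Abhyankar's equation $z^p - z = t^{-1}$, the standard source of defect.

Put $b_k = \sum_{i=1}^k t^{-1/p^i}$. Then
\begin{equation} \label{Approx}
b_k^p - b_k - t^{-1} \ = \ -t^{-1/p^k} \ ,
\end{equation}
and the absolute value of the right side decreases to $1$. On the other hand,
\begin{equation} \label{NoBest}
|b^p - b - t^{-1}| \ > \ 1 \qquad \text{for every $b \in K$} \ .
\end{equation}
To see this, consider the additive map which sends a series to the finite sum
$\sum_{j \in \ZZ} c_{-p^j}$. It vanishes on $\cO$ and on all elements $b^p - b$,
but takes the value $1$ at $t^{-1}$.

\smallskip
\noindent{\bf Example 2.1}. The binary form $F = X^p - XY^{p-1} - t^{-1}Y^p$, with $G = \SL_2$.

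\smallskip
The points of $\cB(K)$ correspond to discs $D(b,r)$ with $b \in K$ and $r > 0$,
and the norm of $F$ at such a point is
\begin{equation*}
r^{-p/2} \max\big(r^p, \ r, \ |b^p - b - t^{-1}|\big) \ .
\end{equation*}
Write $|b^p - b - t^{-1}| = \delta^p$. The norm is at least $\delta^{p/2}$, with equality when $r = \delta$.
By (\ref{Approx}) and (\ref{NoBest}), its infimum is $1$ and is not attained.
The roots of $F$ are distinct, so $F$ is stable when $p \ge 3$.
Thus (B) can fail for stable vectors, and for binary forms of prime degree $d$
the constant $p_0$ must be at least $d$.

\smallskip
\noindent{\bf Example 2.2}. The rational function $\varphi(z) = z^p - t^{-1}$.

\smallskip
Conjugating by $z \mapsto cz + b$ gives
\begin{equation*}
c^{p-1} z^p + c^{-1}(b^p - b - t^{-1}) \ .
\end{equation*}
For $c = 1$ and $b = b_k$, the resultant of a normalized pair of forms representing this map has
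valuation $2p^{1-k} \ord(t)$, which tends to $0$. However, good reduction would require $|c| = 1$
and $|b^p - b - t^{-1}| \le 1$, which (\ref{NoBest}) forbids.
Up to scalars and right multiplication by $\GL_2(\cO)$, every element of $\GL_2(K)$ is affine.
Hence $\varphi$ has no model over $K$ with minimal resultant,
although over the algebraic closure it is conjugate to $z^p$.

\section{Discussion, Applications, and Questions} \label{DiscSection}

{\bf The minimal invariant locus.}
Let $K$ be algebraically closed. Following \cite{GO}, let a reductive $\cO$-group scheme $G$ act on a
flat projective $\cO$-scheme $X$ with a $G$-linearized ample line bundle $\cL$.
Since $\cO$ is strictly Henselian, $G$ is split. For large $k$, let $V$ be the dual of the lattice
$H^0(X,\cL^k)$, and let $v \in V_K$ lie over a point $\xi \in X(K)$.
The {\em minimal invariant locus} of $\xi$ is the set of classes in $G(\cO) \backslash G(K)$
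at which $\|gv\|$ is least. By (\cite{GO}, Theorem 1), these are the classes for which
$g\xi$ has semistable reduction.

\begin{corollary} \label{GOCor}
If $\xi$ is semistable, its minimal invariant locus is nonempty.
\end{corollary}

\begin{proof}
There is a $G$-invariant homogeneous polynomial $\rho$ on $V_K$, of some degree $r \ge 1$,
with $\rho(v) \ne 0$. In a basis of weight vectors, each monomial of $\rho$ has weight $0$.
Hence there is a constant $C$ such that for all $x = g \cdot a$,
\begin{equation*}
|\rho(v)| \ = \ |\rho(g^{-1}v)| \ \le \ C \, \|v\|_x^r \ .
\end{equation*}
By Theorem \ref{MainThm}(B), $\log\|v\|_x$ has a minimum, say on the apartment $g \cdot A$.
There it is given by (\ref{ApartmentFormula}), with integral slopes and with constants in the
$\QQ$-vector space $\Gamma = \log|K^\times|$. Minimizing it is a linear program with these coefficients,
so there is a minimizer $a \in \Hom(M,\Gamma)$. Write $a = \nu(t)$ with $t \in T(K)$.
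Then $\|(gt)^{-1}v\| = \|v\|_{g \cdot a}$ is minimal.
\end{proof}

In particular, every endomorphism of $\PP^N$ of degree at least $2$ over such a field has a conjugate
with minimal resultant. This special case is close to the classical results on semistable reduction
in \cite{Ses}, \cite{Bur}, \cite{Zh} and \cite{Mac}, and can also be approached by their methods.
What Theorem \ref{MainThm} adds is that the field need not be algebraically closed,
the weights may be arbitrary real numbers, and the whole profile is preserved.

\medskip
{\bf Harmonic norms.}
For a quiver representation with maps $\rho_a$, the potential of \cite{HKKP} is a function of the
singular values of the $\rho_a$ and of the norms of fixed volume elements at the vertices.
The singular values are determined by the norms of the nonzero exterior powers $\bigwedge^k \rho_a$,
so the potential is a function of a profile. Thus for tame fields, Theorem \ref{MainThm}(A) contains the
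part of Ben-Bassat's theorem which produces a split minimizer, and extends it to all split reductive
groups and all representations. His result for quivers holds over every complete field.
Theorem \ref{DefectThm} and Example 2.1 show that this generality is lost for bilinear maps and
for binary forms.

\medskip
{\bf Questions.}

\begin{enumerate}
\item Does (B) hold over every complete defectless field?
Theorem \ref{DefectThm} shows that being defectless is necessary.
Our proof of sufficiency needs sentences of the form (\ref{Sentence}) to descend from $K'$ to $K$,
and we do not know whether this can be avoided.

\smallskip
\item What is the least possible $p_0$? Is it bounded by a polynomial in the heights of the weights
of the $V_i$?

\smallskip
\item For which representations does (B) hold over every complete field, as it would be expected to
for those arising from quivers?
\end{enumerate}

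\end{document}
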